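\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\textbf{Nonlocal Dispersal in a Shifting Environment:\\
A Short Proof by a Gaussian Subsolution}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Li, Wang and Zhao on a
logistic population with nonlocal dispersal whose habitat retreats at speed $c$.
An initially localized population dies out if $c$ exceeds the linear speed $c^*$,
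and approaches the carrying capacity between the rays $x=ct$ and $x=c^*t$ if
$c<c^*$. A monotone forced wave exists for every $c>0$. The proof rests on the
observation that one wide truncated Gaussian is a subsolution at every speed up to
nearly $c^*$ and at every height up to nearly the carrying capacity. The sharp
speed and the convergence to equilibrium thus follow from the same comparison.
\end{abstract}

\section{Introduction}

We consider the population model
\begin{equation}\label{eq}
u_t=d\A u+u\,(r(x-ct)-u),\qquad t>0,\ x\in\R,
\end{equation}
where $\A u=J*u-u$ describes dispersal, $d>0$ is its rate, and $c>0$ is the speed
of the habitat. Our hypotheses are those of Li, Wang and Zhao \cite{LWZ}:
\emph{$J$ is a continuous, even probability density supported in some interval
$[-L,L]$}, and \emph{$r$ is continuous, bounded and nondecreasing, with
$r(-\infty)<0<r(\infty)$}. Put
\begin{equation}\label{speed}
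R=r(\infty),\qquad
H(\lambda)=d\Big(\int_\R J(y)e^{\lambda y}\dd y-1\Big),\qquad
c^*=\min_{\lambda>0}\frac{H(\lambda)+R}{\lambda}.
\end{equation}
The number $c^*$ is called $c^*(\infty)$ in \cite{LWZ}. The main theorem of that
paper \cite[Theorem 3.3]{LWZ} says that for $c<c^*$ the species survives and
advances at speed $c^*$. It is accompanied by extinction for $c>c^*$
\cite[Theorem 3.1]{LWZ} and the existence of forced waves
\cite[Theorem 4.5]{LWZ}. We prove all three in full. For local diffusion, such
results had been obtained by Li, Bewick, Shang and Fagan \cite{LBSF} and by Hu and
Zou \cite{HZ}.

The difficulty lies in the lower bound, even when $r$ is constant. The classical
tool is a small subsolution $e^{-\lambda z}\sin\gamma z$, restricted to one arch,
whose parameters are matched to the speed \cite{D,W,LPL}. In \cite{LWZ}, two such
arches are joined by a plateau, and the resulting small lower bound is raised to
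$R$ by iterating a truncated Duhamel formula. Xu, Li and Ruan \cite{XLR} improved
the homogeneous proof by using sums of three exponentials, with two subsolutions of
different speeds applied in succession. Recently, for time-dependent kernels, Jin
and Zhou \cite{JZ} covered the spreading interval with a family of small
trigonometric subsolutions and then passed to the equilibrium by a second argument.
Shifting habitats can also be treated by the abstract theory of Yi and Zhao
\cite{YZ}, which takes the spreading property of the limiting homogeneous system as
input, or by viscosity solutions of Hamilton--Jacobi equations \cite{LY,TLRX}.

For the forced wave, the subsolution in \cite{LWZ} comes from ignition fronts, so
one needs their existence and the convergence of their speeds. Guo, Hamel and Wu
\cite{GHW} found an explicit subsolution, which allows more general kernels and
nonmonotone $r$, assuming that $r$ tends to $R$ exponentially fast.

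Our starting point is that a Gaussian $g(z)=e^{-\varepsilon z^2/2}$ behaves near
$z$ like an exponential with decay rate $\lambda=\varepsilon z$. Up to a small
error, $ag(x-st)$ is therefore a subsolution in the favorable region if
\[
s\lambda+ag\le H(\lambda)+R .
\]
The right side dominates both $c^*|\lambda|$ and $R$. The two terms on the left are
never significant at the same point, because $|\lambda|g\le\sqrt\varepsilon$. So
there is room to take $|s|$ close to $c^*$ \emph{and} $a$ close to $R$.
Lemma~\ref{profile} makes this precise. No parameter has to be matched to an
individual speed, and no iteration, compactness argument or Liouville theorem is
needed to reach the level $R$. The same profile serves for the forced wave. Beyond
calculus and dominated convergence, we use only Picard's theorem for ordinary
differential equations in a Banach space.

Several ingredients have precedents. Finkelshtein and Tkachov \cite{FT} used
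Gaussian subsolutions of small height, moving with the mean drift of the kernel, to
prove the hair-trigger effect; the sharp speed is then obtained in \cite{FKT} from
Weinberger's theory. Reading a slowly varying decay rate through $H$ is the idea
behind the Hamilton--Jacobi method. For local equations, compactly supported
subsolutions of nearly full height and monotone convergence to steady states appear
in Aronson and Weinberger \cite{AW}, and bumps carried along subcritical paths are
used by Berestycki, Hamel and Nadin \cite{BHN}. What we have not found elsewhere is
inequality \eqref{key}, which is asymptotically sharp in speed and height at once.
The remaining arguments are standard and are included for completeness.

Section~\ref{pre} contains the comparison principle and the solution of the Cauchy
problem. Extinction and spreading are proved in Section~\ref{ss}, and the forced
wave is constructed in Section~\ref{tws}.

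\section{Preliminaries}\label{pre}

Let $\Y$ be the space of bounded uniformly continuous functions on $\R$ with the
supremum norm, and let $\Y_R=\{v\in\Y:0\le v\le R\}$. We write
$q^+=\max\{q,0\}$ and
\[
\LL v=v_t-d\A v-v\,(r(x-ct)-v).
\]
The following form of the comparison principle asks for a differential inequality
only where the desired ordering fails.

\begin{lemma}\label{comp}
Let $v,w\ge0$ be continuous on $[t_0,T]\times\R$, with $v$ bounded and
$v(t_0,\cdot)\le w(t_0,\cdot)$. Suppose that, at every point where $v>w$, both
functions are differentiable in $t$ and $\LL v\le\LL w$. Then $v\le w$.
\end{lemma}

\begin{proof}
Put $q=v-w$, $K=d+R$ and $N=\sup e^{-2Kt}q^+<\infty$. Where $q>0$,
\[
q_t\le d\A q+(r(x-ct)-v-w)q\le dJ*q^++Rq\le KNe^{2Kt}.
\]
If $q(t,x)>0$, we apply this bound between $t$ and the last earlier zero of
$q(\cdot,x)$, and get $q(t,x)\le\frac12Ne^{2Kt}$. Hence $N\le N/2$, so $N=0$.
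\end{proof}

\begin{lemma}\label{exist}
For $u_0\in\Y_R$, equation \eqref{eq} has a unique solution
$u\in C^1([0,\infty),\Y)$ with $u(0,\cdot)=u_0$, and $0\le u\le R$. If
$u_0\not\equiv0$, then $u(t,x)>0$ for all $t>0$ and $x\in\R$.
\end{lemma}

\begin{proof}
Since $r\in\Y$, the right side of \eqref{eq} is a $\Y$-valued map that is
continuous in $t$ and locally Lipschitz in $u$, uniformly in $t$. Picard's theorem
gives a unique maximal solution. On a compact interval $[0,T]$ of existence, choose
$K$ so that $b:=K-d+r(x-ct)-u\ge0$. Then $v=e^{Kt}u$ solves the linear equation
$v_t=dJ*v+bv$. All terms of its Picard series are nonnegative, and discarding those
that contain $b$ gives
\begin{equation}\label{series}
e^{Kt}u(t,\cdot)\ge u_0+\sum_{n\ge1}\frac{(dt)^n}{n!}\,J^{*n}*u_0\ge0,
\end{equation}
where $J^{*n}$ is the $n$-fold convolution. Lemma~\ref{comp} with $w\equiv R$ now
gives $u\le R$, so the solution is global. Finally, $(J*J)(0)=\int J^2>0$. Thus
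$J*J>0$ on some interval $(-h,h)$, and $J^{*2n}>0$ on $(-nh,nh)$. Strict positivity
follows from \eqref{series}.
\end{proof}

\section{Persistence and spreading speeds}\label{ss}

In this section, $u$ is the solution with initial value $u_0\in\Y_R$. As $J$ is
even, $H(\lambda)=d\int J(y)(\cosh\lambda y-1)\dd y$ is even, nonnegative and grows
at least quadratically. Hence the minimum in \eqref{speed} is positive and attained
at some $\lambda^*>0$, and
\begin{equation}\label{disp}
H(\lambda)+R\ge\max\{R,\,c^*|\lambda|\}\qquad\text{for all }\lambda\in\R .
\end{equation}
Note also that $d\A e^{\pm\lambda x}=H(\lambda)e^{\pm\lambda x}$. We begin with the
upper bounds, which yield extinction when the habitat moves fast.

\begin{lemma}\label{upper}
Choose $M$ with $\nu:=-r(-M)>0$, and $\mu>0$ so small that $c\mu+H(\mu)\le\nu$.
Then
\begin{equation}\label{left}
u(t,x)\le Re^{\mu(x-ct+M)}+Re^{-\nu t}.
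\end{equation}
If $u_0$ vanishes on $[x_1,\infty)$, then also
\begin{equation}\label{right}
u(t,x)\le Re^{-\lambda^*(x-x_1-c^*t)}.
\end{equation}
\end{lemma}

\begin{proof}
Both bounds hold at $t=0$. Let $w$ be the right side of \eqref{left}. Where $u>w$
we have $w<R$, hence $x-ct<-M$, and so
\[
\LL w\ge w_t-d\A w+\nu w=(\nu-c\mu-H(\mu))Re^{\mu(x-ct+M)}\ge0 .
\]
If $w$ is the right side of \eqref{right}, then
$\LL w\ge(c^*\lambda^*-H(\lambda^*)-R)w=0$ everywhere. In both cases
Lemma~\ref{comp} applies.
\end{proof}

\begin{theorem}\label{ext}
If $c>c^*$ and $u_0\in\Y_R$ has compact support, then $u(t,\cdot)\to0$ uniformly on
$\R$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Use \eqref{left} for $x\le(c+c^*)t/2$ and \eqref{right} for $x\ge(c+c^*)t/2$.
\end{proof}

We turn to the subsolution. The next lemma is the key step.

\begin{lemma}\label{profile}
Let $0<\eta<1/4$ and $k=1-4\eta$. There are $\varepsilon>0$ and
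$\delta\in(0,\eta]$ such that $\psi(z)=(e^{-\varepsilon z^2/2}-\delta)^+$ satisfies
\begin{equation}\label{key}
d\A\psi+(1-\eta)R\psi\ \ge\ k\,\big(c^*|\psi'|+R\psi^2\big)
\qquad\text{wherever }\psi>0 .
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
g(z)=e^{-\varepsilon z^2/2},\qquad m(z)=\max\{R,\,c^*\varepsilon|z|\},\qquad
\theta=e^{-\varepsilon L^2/2},
\]
with $\varepsilon$ so small that $(1-\theta)(1+d/R)\le\eta$ and
$c^*\sqrt\varepsilon\le\eta R$. For $|y|\le L$ we have
$g(z-y)\ge\theta e^{\varepsilon zy}g(z)$. By \eqref{disp} and $m\ge R$, it follows
that
\begin{equation}\label{a}
d\A g+Rg\ge\big[\theta(H(\varepsilon z)+R)-(1-\theta)d\big]g\ge(1-\eta)mg .
\end{equation}
Next, a convex combination of $c^*\varepsilon|z|$ and $R$ is at most $m$, and
$\varepsilon|z|g\le\sqrt\varepsilon$. Therefore
\begin{equation}\label{b}
c^*|g'|+Rg^2=\big[(1-g)\,c^*\varepsilon|z|+gR+c^*\varepsilon|z|g\big]g
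\le(m+c^*\sqrt\varepsilon)g\le(1+\eta)mg .
\end{equation}

To truncate, let $z_0=R/(\eta c^*\varepsilon)$ and $\delta=\eta g(z_0)$, and
consider a point $z$ with $\psi(z)>0$. There $R\delta\le\eta mg$: if $|z|\le z_0$,
then $R\le m$ and $\delta\le\eta g$, while if $|z|>z_0$, then $R\le\eta m$ and
$\delta<g$. Also $\A\psi\ge\A g$ at $z$, since $\psi\ge g-\delta$ on $\R$ with
equality at $z$. Thus \eqref{a} gives
\[
d\A\psi+(1-\eta)R\psi\ge(d\A g+Rg)-R\delta-\eta Rg
\ge(1-3\eta)mg\ge k(1+\eta)mg .
\]
As $\psi'=g'$ and $\psi\le g$ at $z$, inequality \eqref{b} yields \eqref{key}.
\end{proof}

Given $\eta$, fix this $\psi$ and let $[-\ell,\ell]$ be its support. Note that
$\psi\le1$ and $\psi(0)\ge1-\eta$. Fix also $X\ge0$ with
$r(X-\ell)\ge(1-\eta/2)R$. As long as its center stays ahead of $X+ct$, the profile
can move and grow beneath the solution. This holds for every $c>0$.

\begin{lemma}\label{sub}
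Let $|s|\le kc^*$, $x_0\in\R$, $0\le t_0<T$ and $a\in C^1([t_0,T])$. Assume that on
$[t_0,T]$,
\[
x_0+st\ge X+ct,\qquad 0<a\le kR,\qquad a'\le\tfrac12\eta Ra .
\]
If $v(t,x)=a(t)\psi(x-x_0-st)$ satisfies $v\le u$ at $t=t_0$, then $v\le u$ on
$[t_0,T]\times\R$.
\end{lemma}

\begin{proof}
Where $v>u$ we have $v>0$. At such a point $v$ is smooth and $x-ct\ge X-\ell$, so
$r(x-ct)-a'/a\ge(1-\eta)R$. By \eqref{key},
\begin{align*}
a^{-1}\LL v&=-s\psi'+a\psi^2-d\A\psi-\big(r(x-ct)-a'/a\big)\psi\\
&\le k\big(c^*|\psi'|+R\psi^2\big)-d\A\psi-(1-\eta)R\psi\le0 .
\end{align*}
Now apply Lemma~\ref{comp} with $w=u$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $0<c<c^*$ and $u_0\in\Y_R$.
\begin{description}
\item[(i)] For every $\varsigma>0$,
\[
\lim_{t\to\infty}\ \sup_{x\le(c-\varsigma)t}u(t,x)=0 .
\]
\item[(ii)] If $u_0$ has compact support, then for every $\varsigma>0$,
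\[
\lim_{t\to\infty}\ \sup_{x\ge(c^*+\varsigma)t}u(t,x)=0 .
\]
\item[(iii)] If $u_0\not\equiv0$, then for every $\varsigma\in(0,(c^*-c)/2)$,
\[
\lim_{t\to\infty}\ \sup_{(c+\varsigma)t\le x\le(c^*-\varsigma)t}|u(t,x)-R|=0 .
\]
\end{description}
\end{theorem}

\begin{proof}
Parts (i) and (ii) are immediate from \eqref{left} and \eqref{right}.

(iii) Take any $\eta\in(0,1/4)$ so small that $kc^*\ge c^*-\varsigma$. By
Lemma~\ref{exist}, there is $\alpha\in(0,kR)$ with $u(1,\cdot)\ge\alpha$ on
$[X-\ell,X+c^*+\ell]$. Let $a$ solve the logistic equation
\[
a'=\tfrac12\eta Ra\Big(1-\frac{a}{kR}\Big),\qquad a(1)=\alpha,
\]
so that $a(t)$ increases to $kR$. For every $s\in[c,kc^*]$ and $T>1$,
Lemma~\ref{sub} applies with $t_0=1$ and $x_0=X$. It gives
$u(t,X+st)\ge a(t)\psi(0)$ for all $t\ge1$. Since $a$ does not depend on $s$, this
shows that
\begin{equation}\label{lower}
u(t,x)\ge(1-\eta)a(t)\qquad\text{for }t\ge1,\quad X+ct\le x\le X+kc^*t .
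\end{equation}
For $t\ge X/\varsigma$, this range contains $[(c+\varsigma)t,(c^*-\varsigma)t]$.
Hence
\[
\liminf_{t\to\infty}\ \inf_{(c+\varsigma)t\le x\le(c^*-\varsigma)t}u(t,x)
\ge(1-\eta)(1-4\eta)R .
\]
Letting $\eta\to0$ and recalling that $u\le R$ finishes the proof.
\end{proof}

\begin{remark}
Estimates \eqref{left} and \eqref{lower} give slightly more. In (i) and (iii), the
endpoints $(c-\varsigma)t$ and $(c+\varsigma)t$ may be replaced by $ct-\omega(t)$
and $ct+\omega(t)$, for any $\omega(t)=o(t)$ that tends to infinity.
\end{remark}

\section{Forced traveling waves}\label{tws}

A function $U(x-ct)$ solves \eqref{eq} when
\begin{equation}\label{wave}
-cU'=F[U],\qquad\text{where }\ F[U](\xi)=d\A U(\xi)+U(\xi)(r(\xi)-U(\xi)).
\end{equation}
We obtain $U$ as the limit, in the moving frame, of the solution that starts from
the constant $R$. Its limits at $\pm\infty$ come from Lemmas~\ref{upper}
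and~\ref{sub}.

\begin{theorem}\label{forced}
For every $c>0$, equation \eqref{wave} has a positive nondecreasing solution
$U\in C^1(\R)$ with $U(-\infty)=0$ and $U(\infty)=R$. If $r$ is strictly
increasing, so is $U$.
\end{theorem}

\begin{proof}
Let $u$ be the solution with $u_0\equiv R$, and put $V(t,\xi)=u(t,\xi+ct)$. For
$h>0$, the function $u(t+h,x+ch)$ solves \eqref{eq} with initial value at most $R$.
The function $w(t,x)=u(t,x+h)$ has initial value $R$ and satisfies $\LL w\ge0$,
because $r$ is nondecreasing. By Lemma~\ref{comp},
\[
V(t+h,\xi)\le V(t,\xi)\le V(t,\xi+h).
\]
So $V(t,\cdot)$ decreases pointwise, as $t\to\infty$, to a nondecreasing function
$U$ with values in $[0,R]$. Integrating \eqref{eq} over $[t,t+h]$ at the fixed
point $x=\xi+ct$ gives
\[
V(t+h,\xi-ch)-V(t,\xi)=\int_0^hF[V(t+\sigma,\cdot)](\xi-c\sigma)\dd\sigma .
\]
By dominated convergence,
\[
U(\xi-ch)-U(\xi)=\frac1c\int_{\xi-ch}^{\xi}F[U](y)\dd y .
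\]
Thus $U$ is Lipschitz. Then $F[U]$ is continuous, so $U$ is a $C^1$ solution of
\eqref{wave}.

By \eqref{left}, $U(\xi)\le Re^{\mu(\xi+M)}$, whence $U(-\infty)=0$. For
$\eta\in(0,1/4)$ and $T>0$, apply Lemma~\ref{sub} on $[0,T]$ with $s=0$, $x_0=X+cT$
and $a\equiv kR$. It gives $V(T,X)\ge(1-\eta)kR$, where $X$ does not depend on $T$.
Therefore $U(\infty)\ge U(X)\ge(1-\eta)kR$, and letting $\eta\to0$ yields
$U(\infty)=R$.

Equation \eqref{wave} implies $cU'\le(d+R-r(-\infty))U$. If $U$ vanished at a point,
it would thus vanish to the right of that point, contrary to $U(\infty)=R$. So
$U>0$.

The last assertion is proved as in \cite{LWZ}. If $U$ equals a constant $b>0$ on an
open interval, then \eqref{wave} reads $dJ*U+br=b(d+b)$ there. Since $J*U$ is
nondecreasing, this is impossible when $r$ is strictly increasing.
\end{proof}

\begin{remark}
The first term in \eqref{left} cannot be dropped, even on the half-line
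$x\le ct-M$: for $u_0\equiv R$ we have $u(t,ct-M)\ge U(-M)>0$ at all times. This
term accounts for individuals arriving from the favorable region. It is absent from
the corresponding estimate in the October 2017 version of \cite{LWZ}, so
Lemma~\ref{upper} also repairs that step.
\end{remark}

\end{document}
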